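# Limit shapes of bubbles for all monotone families of circle diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk proved that the bubbles of a generic monotone analytic family of circle diffeomorphisms have limit shapes at rational points. We describe the limit shapes with no genericity assumption. When the limiting map has one cycle, of any multiplicity, we give a necessary and sufficient condition for her conclusion to hold in every monotone family through that map. We also obtain a rate of convergence, which is $O(1/n)$ in her setting. In general the limit shapes are indexed by a torus of phases and may acquire extra loops, and self-similarity can fail.

## 1. Introduction

### 1.1. Setting

Write $T_z(x)=x+z$. Let $\mathcal D$ be the group of real-analytic diffeomorphisms of $\mathbb R$ commuting with $T_1$. Unless stated otherwise, convergence and estimates for maps are uniform on a fixed complex neighbourhood of the real set in question, and $\|\cdot\|$ is the supremum norm there.

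For $G\in\mathcal D$ and $\operatorname{Im}\omega>0$, glue the boundary circles of $\{0\le \operatorname{Im}z\le\operatorname{Im}\omega\}/\mathbb Z$ by $G+\omega$. As $\omega\to0$, the modulus of this torus tends to the *complex rotation number* $\tau(G)$. It equals $\operatorname{rot}G$ unless $G$ is *hyperbolic*, that is, has cycles and none has multiplier $1$. For hyperbolic $G$, $\operatorname{Im}\tau(G)>0$. See [BG].

The *$p/q$-bubble* of a strictly increasing analytic family $G_s$ is the curve $s\mapsto\tau(G_s)$ on the interval $I=\{\operatorname{rot}G_s=p/q\}$. It is continuous, and begins and ends at $p/q$ [G]. We compare curves in the Fréchet distance $d$, the infimum of the uniform distances over monotone parametrizations.

If $\partial_sG_s>0$, then $I$ is the range of the periodic analytic function $s(x)$ defined by $G_s^q(x)=x+p$. The non-hyperbolic parameters in $I$ are its finitely many critical values. The interval $I$ is a point exactly when $G_s^q=T_p$ there.

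For each irreducible $p/q$, fix integers $r,r'$ with $pr+qr'=1$ and put
$$R_{p/q}(z)=\frac{rz+r'}{p-qz},\qquad\text{so that}\qquad z-\frac pq=-\frac1{q\,(qR_{p/q}(z)+r)}.\tag{1}$$

Throughout, $F_\varepsilon\in\mathcal D$ is analytic in $(x,\varepsilon)$ and strictly increasing in $\varepsilon$, and
$$\operatorname{rot}F_0=k/l<\operatorname{rot}F_\varepsilon\quad\text{for }\varepsilon>0.$$
The left side of $k/l$ is symmetric. Put $R=R_{k/l}$. The *rescaled bubble* $B_n=B_n(p/q)$ is the curve $\varepsilon\mapsto R(\tau(F_\varepsilon))+n$ on the interval where $R(\operatorname{rot}F_\varepsilon)+n=p/q$. Let $\varepsilon_n$ be any point of that interval.

**Transition maps.** Let $\operatorname{rot}G=p/q$, and put
$$H=G^q-p,\qquad h=H-\mathrm{id},\qquad S=G^r+r'.$$
Suppose $h\not\equiv0$. List the zeros $a_j$, $j\in\mathbb Z$, of $h$ in increasing order. Then $S(a_j)=a_{j+m}$, where $m$ is the number of cycles. There are charts
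$$\Psi_j^-:(a_{j-1},a_j)\to\mathbb R,\qquad \Psi_j^+:(a_j,a_{j+1})\to\mathbb R,\qquad \Psi_j^\pm H=\Psi_j^\pm+1.$$

- If $a_j$ has multiplier $\lambda_j\neq1$ and linearizing coordinate $\phi_j$, they are $\log|\phi_j|/\log\lambda_j$.
- If $a_j$ is parabolic, they are the Fatou coordinates. These are determined up to constants by $(\Psi_j^\pm)'h\to1$ at $a_j$.

Normalize them so that $\Psi^\pm_{j+m}S=\Psi_j^\pm$. The *transition maps* are $K_j=\Psi_j^-(\Psi_{j-1}^+)^{-1}\in\mathcal D$. They satisfy $K_{j+m}=K_j$. When $m=1$ we write $K=K_1$.

### 1.2. Previous results

Buff and Goncharuk [BG] proved that if $\operatorname{rot}G=p/q$ and $\lambda$ is the multiplier of any cycle, then
$$\Big|\tau(G)-\frac pq\Big|\le\frac{|\log\lambda|}{\pi q^2},\qquad |\log\lambda|\le\int_0^1\Big|\frac{G''}{G'}\Big|.\tag{2}$$

Goncharuk [G] proved that $B_n$ converges to the $p/q$-bubble of $K+s$ under four assumptions:

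1. $F_0$ has exactly one cycle, with transition map $K$.
2. This cycle has multiplicity $2$.
3. It is unfolded *transversally*: $\partial_\varepsilon F_\varepsilon^l>0$ on it at $\varepsilon=0$.
4. Each $K+s$ with rotation number $p/q$ has at most one parabolic cycle.

Without assumption 4, she obtained convergence away from the offending parameters. As the obstruction she cited an example of Ilyashenko in which $\tau$ is discontinuous. That paper gives no rate and no family in which convergence fails.

Goncharuk and Gorbovickis [GG] later improved the bound on bubble sizes near irrationals of bounded type. Near rationals they rely on [G], which is to my knowledge the best previous result on limit shapes.

### 1.3. New results

Call a parabolic cycle *positive* if $h$ has a strict local minimum on it, and *negative* if $h$ has a strict local maximum. Call $G$ **balanced** if each of its parabolic cycles is positive or negative, and both kinds occur. A balanced map also has hyperbolic cycles, since $h$ changes sign. We show in §5 that the balanced maps are exactly the discontinuity points of $\tau$.

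**Theorem A.** *Suppose $F_0$ has exactly one cycle, of any multiplicity $\nu$. Let $B$ be the $p/q$-bubble of $K+s$.*

*(a) If no $K+s$ with rotation number $p/q$ is balanced, then*
$$d(B_n,B)=O(\sqrt{\varepsilon_n}).$$
*Transversality is not needed. When it holds, $\varepsilon_n\asymp n^{-\nu/(\nu-1)}$, so the rate is $O(1/n)$ under the hypotheses of [G].*

*(b) If some $K+s$ with rotation number $p/q$ is balanced, then there is a family through the same $F_0$, with $\partial_\varepsilon F_\varepsilon>0$, for which $\liminf d(B_n,B)>0$.*

*(c) If no $K+s$ is balanced, then all bubbles converge simultaneously: for suitable increasing functions $\varepsilon_n(s)$, we have $R(\tau(F_{\varepsilon_n(s)}))+n\to\tau(K+s)$ locally uniformly in $s$.*

The general statement needs two definitions.

Take $K_1,\dots,K_m\in\mathcal D$ and $z_1,\dots,z_m$ in the closed upper half-plane, not all real. Extend both sequences periodically. Form the strips $\Pi_j=\{0\le\operatorname{Im}\zeta\le\operatorname{Im}z_j\}$, and glue $x\in\mathbb R\subset\Pi_{j-1}$ to $K_j(x)+z_j\in\Pi_j$. A strip of height zero simply composes two gluings. Uniformize the resulting surface so that $\zeta\mapsto\zeta+1$ becomes $T_1$. The identity maps $\Pi_j\to\Pi_{j-m}$ then become a translation, by a number $\sigma(K;z)$ in the upper half-plane.

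Let $G$ be balanced, with rotation number $p/q$ and transition maps $K_j$. A **ghost loop** of $G$ is a curve
$$u\mapsto R_{p/q}^{-1}\,\sigma(K;z+uv),\qquad -\infty\le u\le\infty .$$
Here $z_j=i\pi/|\log\lambda_j|$ at the hyperbolic cycles, $z_j$ is real at the parabolic ones, and $v$ is a probability vector supported on the parabolic ones. By Lemma 1 below, $\sigma(K;z+uv)=u+O(1)$, so this is a loop based at $p/q$.

Now let $K_1,\dots,K_m$ be the transition maps of $F_0$. Put
$$\mathbf K_\theta=T_{\theta_m}K_m\cdots T_{\theta_1}K_1,\qquad \mathbb T=\Big\{\theta\in(\mathbb R/\mathbb Z)^m:\sum\theta_j=0\Big\}.$$
We represent points of $\mathbb T$ by real vectors with sum zero. The map $\mathbf K_\theta$ does not depend on the representative.

**Theorem B.** *If $F_0^l=T_k$, then $B_n$ converges to the point $p/q$. Otherwise there are a probability vector $w$ and a sequence $\theta_n\in\mathbb T$, with $\theta_{n+1}-\theta_n\to-w$ modulo $\mathbb Z^m$, such that the following holds.*

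*Every subsequence along which $\theta_n\to\theta$ has a further subsequence along which $B_n$ converges. The limit is the $p/q$-bubble of $s\mapsto\mathbf K_{\theta+sw}$, with at most one ghost loop inserted at each balanced parameter.*

*If all cycles of $F_0$ have multiplicity $2$ and are unfolded transversally, then $\theta_n=\theta_*-nw+o(1)$ for some $\theta_*$. In that case $w_j$ is proportional to $(\partial_x^2F_\varepsilon^l\cdot\partial_\varepsilon F_\varepsilon^l)^{-1/2}$ at $(a_j,0)$.*

**Theorem C.** *There is a family with $\partial_\varepsilon F_\varepsilon>0$ and $k/l=0$, where $F_0$ has two fixed points of multiplicity $2$, such that $d(B_n(0),B_{n+1}(0))\not\to0$.*

I do not claim that the rate in Theorem A is optimal, or that every ghost loop occurs in some family.

The use of renormalization follows [G], and the welding description of $\tau$ is from [BG]. Lemmas 4 and 5 are real versions of Lavaurs' theorem [L]. For complex theories in higher multiplicity see Oudkerk [O] and Ribón [R]. The approximate embedding into a flow in Lemma 5 is a standard device, used in [R]. We prove the versions we need.

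## 2. Welding

Let $G$ be hyperbolic. We use the description of its torus from [BG], lifted to the universal cover. Take the upper half-plane in the linearizing coordinate of each repelling $a_j$, and the lower half-plane for each attracting $a_j$. Glue consecutive half-planes along $(a_{j-1},a_j)$. The resulting surface is isomorphic to $\mathbb C$, with $T_1$ and $G$ acting as translations by $1$ and $\tau(G)$.

The chart $\Psi_j^+$ maps the $j$th half-plane to the strip $\Pi_j$ with $z_j=i\pi/|\log\lambda_j|$. It equals $\Psi_j^-+z_j$ on $(a_{j-1},a_j)$. In these charts $H$ acts as $\zeta\mapsto\zeta+1$, and $S^{-1}$ acts as the identity $\Pi_j\to\Pi_{j-m}$. The ratio of the corresponding translations gives
$$R_{p/q}(\tau(G))=\sigma(K;z),\qquad z_j=i\pi/|\log\lambda_j|.\tag{3}$$

**Lemma 1.** *Fix $m$ and $M$. For data with $\operatorname{Im}z_j\ge1/M$ and $1/M\le K_j'\le M$,*
$$\sigma(K;z)=\sum_j\big(z_j+K_j(0)\big)+O(1),$$
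$$|\sigma(K;z)-\sigma(\tilde K;\tilde z)|\le C\sum_j\big(|z_j-\tilde z_j|+\|K_j-\tilde K_j\|_{C^1(\mathbb R)}\big).$$

*Proof.* Let $\omega,\tilde\omega$ be the holomorphic forms on the two quotient tori, with periods $(1,\sigma)$ and $(1,\tilde\sigma)$. Let $Q$ be the union of the collars of height $1/(2M)$ along the tops of the cylinders $\Pi_j/\mathbb Z$. Define a map $f$ between the tori to be the identity off $Q$, and on the $j$th collar put
$$f(\zeta)=\zeta+\chi(\operatorname{Im}\zeta)\Big[(\tilde K_j-K_j)\big(K_j^{-1}(\operatorname{Re}(\zeta-z_j))\big)+\tilde z_j-z_j\Big].$$
Here $\chi$ increases linearly from $0$ to $1$ across the collar. This map respects the gluings and the markings.

Put $\alpha=f^*\tilde\omega$. Its $(0,1)$-part is supported in $Q$, and the closed form $\alpha-\omega$ has first period zero. Riemann's bilinear relations therefore give, in $L^2$ norms,
$$|\sigma-\tilde\sigma|=\Big|\int\alpha\wedge\omega\Big|\le\|\alpha^{0,1}\|_2\,\|\omega\|_{L^2(Q)},\qquad \|\alpha^{1,0}-\omega\|_2=\|\alpha^{0,1}\|_2.$$

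First take $\tilde K_j=T_{K_j(0)}$ and $\tilde z=z$. Then $\tilde\omega=d\zeta$, $\tilde\sigma=\sum(z_j+K_j(0))$, and $\alpha$ is uniformly bounded. This proves the first estimate. It also shows that $\|\omega-d\zeta\|_2\le C$ for all admissible data.

The set of data is convex, so it suffices to prove the second estimate for data at a small distance $\delta$. Then $f$ is a homeomorphism with Beltrami coefficient $O(\delta)$. Hence $\|\alpha^{0,1}\|_2\le C\delta\|\tilde\omega\|_{L^2(f(Q))}\le C'\delta$. ∎

The next lemma is the renormalization formula of [G], with the lifts specified.

**Lemma 2.** *Let $H=F^l-k>\mathrm{id}$ and $S=F^r+r'$, where $kr+lr'=1$. Let $\Phi$ be an analytic diffeomorphism of $\mathbb R$ with $\Phi H=\Phi+1$. Then $G=\Phi S^{-1}\Phi^{-1}\in\mathcal D$ satisfies $\tau(G)=R(\tau(F))$.*

*Proof.* We have $\operatorname{rot}G=-\operatorname{rot}S/\operatorname{rot}H=R(\operatorname{rot}F)$. The map $\Phi$ conjugates the group $\langle T_1,F\rangle=\langle H,S\rangle$ to $\langle T_1,G\rangle$. So $F$ is hyperbolic if and only if $G$ is.

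In the hyperbolic case, the elements having fixed points form a cyclic group. The surface described above depends only on a choice of its generator, and inverting the generator gives the complex conjugate surface. Thus $\tau(G)$ is either $R(\tau(F))$ or its conjugate. The conjugate lies in the lower half-plane, so it is excluded. ∎

## 3. Passing through a gate

**Lemma 3.** *Let $H=\mathrm{id}+h$ range over real maps that are holomorphic and uniformly bounded near a fixed compact interval, with $H'\ge\mathrm{const}>0$ on it. Let $x_0,\dots,x_n$ be a non-constant orbit in that interval. Put $\ell=|x_n-x_0|$ and $V=|\int_{x_0}^{x_n}h^{-2}|$.*

*(a) We have $h\asymp h(x_i)$ between $x_i$ and $x_{i+1}$, and*
$$n\asymp\Big|\int_{x_0}^{x_n}\frac{dx}h\Big|,\qquad (H^n)'(x_0)=\frac{h(x_n)}{h(x_0)}\exp O(\ell\sup|h''|).$$

*(b) Let $\tilde H$ be holomorphic with $\|\tilde H-H\|\le\delta$, and let $u\in\mathbb C$. If $|u|+\delta V$ is small enough, then for all $i\le n$,*
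$$\big|\tilde H^i(x_0+uh(x_0))-x_i\big|\le C(|u|+\delta V)\,|h(x_i)|.$$

*Proof.* For $y$ between $x_i$ and $x_{i+1}$,
$$h(y)=(Hy-Hx_i)+(x_{i+1}-y)\asymp h(x_i).$$
This gives the estimate for $n$, and also $\sum_{i<n}1/|h(x_i)|\asymp V$. Next, $h(x_{i+1})/h(x_i)=H'(\xi_i)$ for some $\xi_i$ between $x_i$ and $x_{i+1}$. Since $\sum_{i<n}|h(x_i)|=\ell$, the derivative formula follows.

Write the perturbed orbit as $x_i+u_ih(x_i)$. While $u_i$ is small, Taylor's formula gives
$$|u_{i+1}|\le(1+C|h(x_i)|)\,|u_i|+C\delta/|h(x_i)|.$$
Part (b) follows by induction. ∎

At a hyperbolic point, $\Psi'h\to(\lambda-1)/\log\lambda$. Part (a) therefore shows that $\Psi'h\asymp1$ on the whole domain of each chart. Consequently, the data in (3) satisfy the bounds of Lemma 1 uniformly for all hyperbolic maps of rotation number $p/q$ near a given map.

Let $a$ be a positive or negative parabolic fixed point of $H_0$, with Fatou coordinates $\Psi^\pm$. Let $U=[a-\rho,a+\rho]$ be small. For a real map $H$ near $H_0$, we say that the *gate is open* if $H$ has no fixed point in $U$.

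**Lemma 4.** *There is a constant $b$ such that $t(H)=b+\int_Udx/h$ has the following property. If $H\to H_0$ with the gate open, and $j$ are integers with $j-t(H)$ bounded, then near every compact subset of $\mathbb R$,*
$$\Psi^+H^j(\Psi^-)^{-1}=T_{j-t(H)}+o(1).$$

*Proof.* The negative case follows from the positive one by reflecting $x$ and inverting the formula. So let $h>0$. Glaeser's inequality for nonnegative $C^2$ functions gives $h'^2\le Ch$, uniformly in $H$. Hence
$$\int_x^{Hx}\frac{1+h'/2}{h}=1+O\big(h'(x)^2+h(x)\big)=1+O(h(x)).$$
Summing along an orbit gives
$$j=\int_x^y\frac{1+h'/2}{h}+O(y-x),\qquad y=H^jx.\tag{4}$$

Let $\psi^\pm$ be primitives of $(1+h_0'/2)/h_0$ on the two sides of $a$. Then $\Psi^\pm-\psi^\pm$ has a finite limit at $a$. Indeed, it converges along an orbit by (4) applied to $H_0$. Its oscillation on fundamental intervals tends to zero because $(\Psi^\pm-\psi^\pm)'h_0\to0$.

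Let $x$ stay in a compact part of the domain of $\Psi^-$. By (4), $y$ stays in a compact part of the domain of $\Psi^+$. Apply (4) to the orbit from $H^ix$ to $H^{-i}y$. Let $H\to H_0$, and then let $i\to\infty$. This gives
$$j-\int_U\frac{dx}h=\Psi^+(y)-\Psi^-(x)+b+o(1)$$
for a constant $b$, which is the assertion on the real line. Lemma 3(b) with $\delta=0$ bounds the maps on a fixed complex neighbourhood, and Vitali's theorem finishes the proof. ∎

**Lemma 5.** *Let $a$ be positive. Let $H_\varepsilon$ be an analytic family with $\partial_\varepsilon H_\varepsilon\ge0$ whose gate is open for $\varepsilon>0$. There is a convergent Puiseux series $t(\varepsilon)=t(H_\varepsilon)+o(1)$ such that, for bounded $j-t(\varepsilon)$, the map $L=\Psi^+H_\varepsilon^j(\Psi^-)^{-1}$ satisfies*
$$L=T_{j-t(\varepsilon)}+O(\varepsilon),\qquad \partial_\varepsilon L=-(1+o(1))\,t'(\varepsilon).$$
*The first estimate holds near, and the second on, each compact subset of $\mathbb R$.*

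*Proof.* Take $a=0$, of multiplicity $\nu$. Near the origin in $\{\varepsilon\ge0\}$, the function $h_\varepsilon(x)$ vanishes only at the origin. By Łojasiewicz's inequality there is an integer $M$ with
$$h_\varepsilon(x)\ge c\,(|x|+\varepsilon)^M.\tag{5}$$
We shrink $\rho$ when necessary.

*Step 1: an approximate time form.* For an analytic germ $A(x,\varepsilon)$ put
$$\mathcal LA=\int_x^{x+h}\frac Ah=\int_0^1\frac{A(x+uh)}{\chi}\,du,\qquad \chi=\frac{h(x+uh(x))}{h(x)}.$$
The function $\chi$ is analytic and equals $1$ at $x=\varepsilon=0$. For any germ $E$,
$$\mathcal L(h^iE)\equiv h^iE\int_0^1\chi^{i-1}du\pmod{h^{i+1}},$$
and this integral is a unit. By induction on $i$ we obtain a real germ $A$ with $A(0,0)=1$ such that $\Delta=\mathcal LA-1$ is divisible by $h^{M+1}$.

*Step 2: a correction at $\varepsilon=0$.* On small narrow sectors about the negative and the positive axis, put respectively
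$$\gamma=\sum_{i\ge0}\Delta_0\circ H_0^i,\qquad \gamma=-\sum_{i\ge1}\Delta_0\circ H_0^{-i}.$$
The standard petal estimate $|H_0^{\pm i}z|\le C(|z|^{1-\nu}+i)^{-1/(\nu-1)}$ gives $\gamma=O(|z|^{M+1})$. After narrowing the sectors, $\gamma'=O(|z|^M)$. Set $\gamma=0$ elsewhere.

In the sectors, $\gamma H_0-\gamma=-\Delta_0$. Therefore $\int A_0/h_0+\gamma$ conjugates $H_0$ to $T_1$ on each side of $0$. Its derivative times $h_0$ tends to $1$, so it equals $\Psi^\pm$ up to constants.

*Step 3: the accumulated error.* Removing a fixed number of iterates at both ends changes $L$ by an integer translation and an error $O(\varepsilon)$. So we may assume that the real orbit $x_0,\dots,x_j$ lies in $[-\rho/2,\rho/2]$, with endpoints bounded away from $0$. By Lemma 3(b), every complex orbit $z_i$ starting in a fixed neighbourhood of $x_0$ satisfies
$$|z_i-x_i|\le h_\varepsilon(x_i)\le C(x_i^2+\varepsilon).$$

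Put $D=\Delta_\varepsilon+\gamma H_\varepsilon-\gamma$ and fix a large $C_1$. If $|x_i|\ge C_1\varepsilon$, then $z_i$, $H_0z_i$ and $H_\varepsilon z_i$ lie in one disc inside a sector. In that case
$$D(z_i)=(\Delta_\varepsilon-\Delta_0)(z_i)+\gamma(H_\varepsilon z_i)-\gamma(H_0z_i)=O\big(\varepsilon(|x_i|+\varepsilon)^M\big).$$
If $|x_i|<C_1\varepsilon$, all three terms of $D(z_i)$ are $O(\varepsilon^{M+1})$. In both cases (5) gives $|D(z_i)|\le C\varepsilon h_\varepsilon(x_i)$. Hence $\sum D(z_i)=O(\varepsilon)$, that is,
$$j=\int_{z_0}^{z_j}\frac{A_\varepsilon}{h_\varepsilon}+\gamma(z_j)-\gamma(z_0)+O(\varepsilon).$$

The path of integration runs through the discs $|z-x_i|<3h_\varepsilon(x_i)$, on which $h_\varepsilon\ne0$. So it can be deformed to run along the real axis. By Step 2,
$$j=t(\varepsilon)+\Psi^+(z_j)-\Psi^-(z_0)+O(\varepsilon),\qquad t(\varepsilon):=\int_U\frac{A_\varepsilon}{h_\varepsilon}+\mathrm{const}.$$
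This is the first estimate. Comparison with Lemma 4 gives $t(\varepsilon)-t(H_\varepsilon)\to0$.

Close $U$ by the upper semicircle. The integral over the semicircle is analytic in $\varepsilon$. The zeros of $h_\varepsilon$, and the residues at them, are convergent Puiseux series. Hence so are $t(\varepsilon)$ and $t(H_\varepsilon)$. Both tend to $+\infty$, and they have the same principal part.

*Step 4: the derivative.* Write $\dot h=\partial_\varepsilon h\ge0$. Then
$$\partial_\varepsilon L=\sum_{i<j}\frac{\dot h(x_i)}{h(x_i)}\,c_i,\qquad c_i=h(x_i)\,(\Psi^+H_\varepsilon^{j-i-1})'(x_{i+1}).$$
The $c_i$ are bounded, and $c_i\to1$ as $(x_i,\varepsilon)\to0$. To see this, apply Lemma 3(a) up to the point $x_{j-i_0}$, with $i_0$ large and fixed, and use $(\Psi^+)'h_0\to1$.

On $[x_i,x_{i+1}]$ we have $h/h(x_i)\to1$ in the same limit. Also $\sqrt{\dot h}$ is uniformly Lipschitz by Glaeser's inequality. So for every $\eta>0$,
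$$|\dot h-\dot h(x_i)|\le\eta\,\dot h(x_i)+C_\eta h(x_i)^2\quad\text{on }[x_i,x_{i+1}].$$
Only boundedly many $x_i$ lie outside a given neighbourhood of $0$, and $\sum h(x_i)=O(1)$. Finally, $\int_U\dot h/h^2=-\frac d{d\varepsilon}t(H_\varepsilon)\to\infty$. It follows that $\partial_\varepsilon L\sim\int_U\dot h/h^2\sim-t'(\varepsilon)$. ∎

## 4. Renormalization

Put $H_\varepsilon=F_\varepsilon^l-k$ and $S_\varepsilon=F_\varepsilon^r+r'$, and assume $H_0\ne\mathrm{id}$. All cycles of $F_0$ are positive. Let $t_j(\varepsilon)$ be the series of Lemma 5 at $a_j$, and put $t_\Sigma=t_1+\dots+t_m$. These Puiseux series tend to $+\infty$, so they are monotone near $0$, and
$$w_j:=\lim t_j/t_\Sigma=\lim t_j'/t_\Sigma'$$
exists. Define $\varepsilon_n(s)$ and $\theta_n\in\mathbb T$ by
$$t_\Sigma(\varepsilon_n(s))=n-s,\qquad \theta_n=\big(-t_j(\varepsilon_n(0))\big)_{j=1}^m\bmod\mathbb Z^m.$$
For bounded $s$ we have $\varepsilon_n(s)\sim\varepsilon_n(0)$ and
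$$t_j(\varepsilon_n(s))=t_j(\varepsilon_n(0))-sw_j+o(1).$$
Taking $s=-1$ gives $\theta_{n+1}-\theta_n\to-w$.

For a transversally unfolded cycle of multiplicity $\nu$,
$$t_j\asymp\int\frac{dx}{x^\nu+\varepsilon}\asymp\varepsilon^{1/\nu-1}.$$
If $\nu=2$, the residue formula gives
$$t_j=\pi\big(\tfrac12\varepsilon\, h_0''(a_j)\,\dot h_0(a_j)\big)^{-1/2}+\mathrm{const}+o(1).$$
When this holds for all cycles, $t_j=w_jt_\Sigma+\mathrm{const}+o(1)$. This proves the last assertion of Theorem B.

**Proposition 6.** *There are $G_{n,s}\in\mathcal D$ with $\tau(G_{n,s})=R(\tau(F_{\varepsilon_n(s)}))+n$, and likewise for $\operatorname{rot}$, such that uniformly for bounded $s$,*
$$G_{n,s}=\mathbf K_{\theta_n+sw}+o(1),\qquad \partial_sG_{n,s}=\partial_s\mathbf K_{\theta_n+sw}+o(1).$$
*The second estimate holds on $\mathbb R$. If $m=1$, then $G_{n,s}=K+s+O(\varepsilon_n(0))$.*

*Proof.* For small $|\varepsilon|$, take the quotient by $H_\varepsilon$ of a neighbourhood of a fundamental interval in $(a_0,a_1)$. These quotients form a real-analytic circle bundle. By the Morrey–Grauert theorem, it carries a real-analytic Riemannian metric. Normalized arc length from a base point gives a function $\Phi_\varepsilon(x)$, analytic in both variables, with $\Phi_\varepsilon H_\varepsilon=\Phi_\varepsilon+1$. After composing with a fixed element of $\mathcal D$, we have $\Phi_0=\Psi_0^+$. For $\varepsilon>0$, the functional equation extends $\Phi_\varepsilon$ to $\mathbb R$.

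Put $G_{n,s}=\Phi_\varepsilon S_\varepsilon^{-1}\Phi_\varepsilon^{-1}+n$, with $\varepsilon=\varepsilon_n(s)$. Lemma 2 gives the formula for $\tau$. With $j_i=\lceil t_i(\varepsilon_n(0))\rceil$,
$$G_{n,s}-n+\sum j_i=(\Phi_\varepsilon S_\varepsilon^{-1})\,H_\varepsilon^{j_m}\cdots H_\varepsilon^{j_1}\,\Phi_\varepsilon^{-1}.$$
The two outer factors are analytic in $\varepsilon$ at $0$, where they equal $\Psi_m^+$ and $(\Psi_0^+)^{-1}$. By Lemma 5,
$$\Psi_i^+H_\varepsilon^{j_i}(\Psi_{i-1}^+)^{-1}=T_{j_i-t_i(\varepsilon)}K_i+O(\varepsilon).$$
The $s$-derivative of this factor is $(1+o(1))t_i'/t_\Sigma'$, which tends to $w_i$. The $s$-derivatives of the outer factors are $O(1/|t_\Sigma'|)=o(1)$. Composing proves the estimates near $[0,1]$, and periodicity extends them. ∎

Note that $\partial_s\mathbf K_{\theta+sw}>0$. The bubble $B_n$ corresponds to bounded $s$, so we may take $\varepsilon_n=\varepsilon_n(0)$ from now on. For one transversally unfolded cycle, $\varepsilon_n\asymp n^{-\nu/(\nu-1)}$.

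## 5. Ghost loops and the proof of Theorem B

Let $\operatorname{rot}G=p/q$ and $h\not\equiv0$. Fix a small interval $U_j$ about one point of each parabolic cycle. Let $g\to G$ with $\operatorname{rot}g=p/q$, and put $\delta=\|g-G\|$. There are two cases.

*Case 1: $g$ has a periodic point $x$ in some $U_j$.* Let $\nu\geq2$ be the multiplicity of $a_j$. Then $|x-a_j|^\nu=O(\delta)$, so the multiplier of $x$ is $1+O(\delta^{1-1/\nu})$. By (2),
$$\tau(g)-p/q=O(\sqrt\delta).\tag{6}$$

*Case 2: $g$ has no such point.* Then every parabolic cycle of $G$ is positive or negative, and all gates are open. The cycles of $g$ are the continuations of the hyperbolic cycles of $G$, and their multipliers and charts converge.

Write $t_j(g)$ for the quantity of Lemma 4 for $g^q-p$ in $U_j$. By that lemma, the transition map of $g$ between consecutive hyperbolic points $a_i<a_{i'}$ is
$$K_{i'}T_{-t_{i'-1}(g)}K_{i'-1}\cdots T_{-t_{i+1}(g)}K_{i+1}+o(1).$$
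Put $z_j=-t_j(g)$ at the parabolic cycles of $G$, and $z_j=i\pi/|\log\lambda_j|$ at the hyperbolic ones. By (3) and Lemma 1,
$$R_{p/q}(\tau(g))=\sigma(K;z)+o(1)=-\sum_jt_j(g)+O(1).\tag{7}$$

**Lemma 7.** *If $G$ is not balanced, then $\tau$ is continuous at $G$. If moreover $\operatorname{rot}G=p/q$ and $G$ has a parabolic cycle, then (6) holds for all nearby $g$ with rotation number $p/q$.*

*Proof.* Let $g\to G$ with $\operatorname{rot}g\neq\operatorname{rot}G$, or with $\operatorname{rot}G$ irrational. Then $\operatorname{rot}g$ is irrational or has denominator tending to infinity, and (2) gives convergence. So assume $\operatorname{rot}g=\operatorname{rot}G=p/q$.

If $h\equiv0$, all multipliers of $g$ are $1+O(\delta)$, and (2) applies. If $G$ is hyperbolic, use (7) with no gates.

In the remaining situation only Case 2 needs attention. Since $G$ is not balanced, all $t_j(g)$ have the same sign. Also $|t_j(g)|\gtrsim\int dx/(x^2+\delta)\gtrsim\delta^{-1/2}$. Now (7) and (1) give (6). ∎

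**Lemma 8.** *Let $G_s$ be an analytic family with $\partial_sG_s>0$, and let $G_{s_*}$ be balanced. Suppose that, uniformly for $s$ near $s_*$, we have $G_{n,s}\to G_s$, and $\partial_sG_{n,s}\to\partial_sG_s$ on $\mathbb R$. Let $A_n$ be the set of $s$ near $s_*$ for which all gates of $G_{n,s}$ are open.*

*Then $A_n$ is an open interval, possibly empty, that shrinks to $s_*$. If infinitely many $A_n$ are nonempty, a subsequence of the curves $\tau(G_{n,s})$, $s\in\overline{A_n}$, converges to a ghost loop of $G_{s_*}$.*

*Proof.* Put $h_{n,s}=G_{n,s}^q-p-\mathrm{id}$. By monotonicity, a positive gate is open exactly when $s$ exceeds a threshold. A negative gate is open exactly when $s$ is below a threshold. All thresholds tend to $s_*$, which proves the first claim.

Suppose $A_n\ne\emptyset$. On $A_n$,
$$-\partial_st_j=\int_{U_j}\frac{\partial_sh_{n,s}}{h_{n,s}^2}>0.$$
At the left end of $A_n$ a positive gate closes while the negative gates remain open. At the right end the reverse happens. So $u=-\sum t_j$ increases from $-\infty$ to $+\infty$, and we use it as the parameter.

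Let $s_n$ be the point where $u=0$. At $s_n$ put $V_j=-\partial_st_j$ and $V=\sum V_j$. Let $\mu$ be the minimum of $|h_{n,s_n}|$ on $\bigcup U_j$, so $\mu\to0$. Near a minimum point $x_*$ we have $|h_{n,s_n}|\le\mu+C(x-x_*)^2$. Hence $V\gtrsim\mu^{-3/2}$.

For $s-s_n=O(1/V)$, it follows that on the gates
$$h_{n,s}=(1+O(\sqrt\mu))\,h_{n,s_n},\qquad \partial_sh_{n,s}=(1+o(1))\,\partial_sh_{n,s_n}.$$
Consequently, uniformly for bounded $u$,
$$-t_j(s)=-t_j(s_n)+uV_j/V+o(1).$$

Pass to a subsequence along which $V_j/V\to v_j$ and the vectors $(-t_j(s_n))_j$ converge modulo integer vectors of sum zero. Such integer vectors do not change $\sigma$. By (7), the curves converge to a ghost loop, uniformly for bounded $u$. Also by (7), $R_{p/q}(\tau)=u+O(1)$ uniformly on $A_n$. So the tails are uniformly close to $p/q$. ∎

Lemma 8 shows that $\tau$ is discontinuous at every balanced $G$. Indeed, take $G_{n,s}=G+s+e/n$, where $e$ is a trigonometric polynomial having the sign of each parabolic cycle on that cycle. Then $0\in A_n$.

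**Proof of Theorem B.** Suppose $H_0\ne\mathrm{id}$ and $\theta_n\to\theta$. Put $G_s=\mathbf K_{\theta+sw}$. Let $I_n$ and $I$ be the intervals on which $G_{n,s}$ and $G_s$ have rotation number $p/q$. By Proposition 6,
$$G_{s-o(1)}\le G_{n,s}\le G_{s+o(1)},$$
so the endpoints of $I_n$ tend to those of $I$. The balanced parameters in $I$ are finitely many. They are interior points, because hyperbolic cycles persist.

Modify $\tau(G_{n,s})$ by setting it equal to $p/q$ on the intervals $A_n$ attached to these parameters. The modified curves converge to the bubble of $G_s$. Indeed, let $s_n\in I_n$ tend to $s$. If $G_s$ is not balanced, the modified values tend to $\tau(G_s)$ by Lemma 7. If it is balanced, they tend to $p/q=\tau(G_s)$ by (6).

By Lemma 8, along a further subsequence each removed piece is absent or converges to a ghost loop. Concatenation gives the stated limit.

Now suppose $H_0=\mathrm{id}$, so that $\|h_\varepsilon\|=O(\varepsilon)$. Choose $\Phi$ as in Lemma 2 by identifying the analytic circle $\mathbb R/H_\varepsilon$ with $\mathbb R/\mathbb Z$. The points of $B_n$ are then the numbers $\tau(G+n)$. The multipliers of $G+n$ are the derivatives of $S^{-q}H^{nq-p}$ at its fixed points $x$. Since $S$ and $H$ commute,
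$$h(S^qx)=(S^q)'(x)\,h(x)\,(1+O(\varepsilon)).$$
By Lemma 3(a), these multipliers are $1+O(\varepsilon)$. So (2) gives $B_n\to p/q$. ∎

Proposition 6 and Lemma 7 also prove **Theorem A(c)**.

## 6. The rate: proof of Theorem A(a)

**Proposition 9.** *Let $I=\{s:\operatorname{rot}(K+s)=p/q\}$ contain no balanced parameter. If $s\in I$, $\operatorname{rot}g=p/q$, and $\delta=\|g-(K+s)\|$ is small, then*
$$|\tau(g)-\tau(K+s)|\le C\sqrt\delta,$$
*with $C$ independent of $s$ and $g$.*

*Proof.* By compactness, it suffices to treat $s$ near a given $s_0\in I$. If $K+s_0$ is hyperbolic, its multipliers and linearizing coordinates depend holomorphically on the map. Then (3) and Lemma 1 give $O(\delta)$. If $(K+s_0)^q=T_p$, then $I=\{s_0\}$ and Lemma 7 applies.

Otherwise put $\eta=|s-s_0|$ and fix a small $\kappa>0$. If $\delta\ge\kappa\eta$, Lemma 7 puts both values within $O(\sqrt\delta)$ of $p/q$. So assume $0<\delta<\kappa\eta$.

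Write $g=K+s+\delta e$ with $\|e\|=1$. For complex $|y|<2\kappa\eta$, put
$$g_y=K+s+ye,\qquad H_y=g_y^q-p=\mathrm{id}+h_y.$$
For a parabolic point $a$ of $K+s_0$, of multiplicity $\nu_a$, put $\rho_a=\eta^{1/\nu_a}$. Let
$$N=\max_a\rho_a/\eta\ \ge\eta^{-1/2}.$$

*Step 1: fixed points and charts.* For bounded $Z$,
$$\eta^{-1}h_y(a+\rho_aZ)=\alpha Z^{\nu_a}\pm\beta+O(\kappa)+o(1)\qquad(\eta\to0).$$
Here $\alpha\neq0$, $\beta>0$, and the sign is that of $s-s_0$. The polynomial has simple roots. Each real root gives a fixed point of $H_y$, holomorphic in $y$. Its multiplier $\lambda$ satisfies $|\log\lambda|\asymp\eta/\rho_a$.

For a small fixed $c$, and $\kappa\ll c$, either $H_y$ or its inverse is a univalent contraction of the disc of radius $c\rho_a$ about this fixed point. So the linearizing coordinate is univalent on that disc. Normalize these coordinates equivariantly and holomorphically in $y$, with derivative $\asymp1/\rho_a$ at the fixed point.

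Choose real base points at distance $c\rho_a/100$ on both sides of the fixed point of $H_{y=0}$. By Koebe's theorem, on discs of radius $\asymp\rho_a$ about the base points,
$$\Psi^\pm=O(\rho_a/\eta),\qquad |(\Psi^\pm)'|\asymp1/\eta\asymp1/|h_y|.$$
Cauchy's estimate in $y$ now gives, for $|y|\le\frac32\kappa\eta$,
$$\partial_y\Psi^\pm=O(N/\eta),\qquad \partial_y(1/\log\lambda)=O(N/\eta).\tag{8}$$

For the continuations of the hyperbolic points of $K+s_0$, choose fixed base points. There $\Psi^\pm=O(1)$, and (8) is immediate. For real $y$ we have now listed all real fixed points, so $g_y$ is hyperbolic.

*Step 2: transition maps.* Fix a real $y_0\in[0,\delta]$. Near a unit interval, each transition map of $g_y$ has the form
$$K_j=\Psi_j^-H_y^{n_j}(\Psi_{j-1}^+)^{-1}-n_j.$$
Here $n_j\in\mathbb Z$ is chosen so that $H_{y_0}^{n_j}$ takes one base point to within one step of the next. Along these orbits, $|h_{y_0}|\asymp|x-a|^{\nu_a}+\eta$ near each $a$, and $|h_{y_0}|\asymp1$ elsewhere. So the orbits spend $O(\rho_a/\eta)$ steps near $a$, and $\int h_{y_0}^{-2}=O(N/\eta)$ along them.

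Move the argument of $K_j$ in a complex disc of small fixed radius $\kappa'$, and move $y$ in the disc $|y-y_0|<\kappa'\eta/N$. By (8), the starting point of the orbit moves by $O(\kappa'|h_{y_0}|)$. By Lemma 3(b), applied to the inverse map if $n_j<0$, the same is true of the endpoint. So $K_j$ changes by $O(1)$. Cauchy's estimate gives $\|\partial_yK_j\|_{C^1}=O(N/\eta)$ at $y_0$.

Put $\sigma_y=R_{p/q}(\tau(g_y))$. By (3), (8) and Lemma 1,
$$|\sigma_\delta-\sigma_0|\le C\delta N/\eta.$$

*Step 3: $|\sigma_y|\gtrsim N$ for real $y$.* We use the first estimate of Lemma 1. If a parabolic point of maximal multiplicity produces a real fixed point, then $\operatorname{Im}\sigma_y\gtrsim N$.

Otherwise all points of maximal multiplicity are open gates. In each of them $h_y$ has the sign of $s-s_0$, and a crossing takes $\asymp N$ steps. All other steps, and the values of the charts at the base points, contribute $o(N)$. Hence $|\sum K_j(0)|\asymp N$, and $|\operatorname{Re}\sigma_y|\asymp N$.

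Finally, (1) gives
$$|\tau(g)-\tau(K+s)|\lesssim\frac{|\sigma_\delta-\sigma_0|}{N^2}\lesssim\frac{\delta}{\eta N}\le\frac\delta{\sqrt\eta}\lesssim\sqrt\delta.\qquad∎$$

When $m=1$, Proposition 6 gives $G_{n,s}=K+s+O(\varepsilon_n)$. By monotonicity, the endpoints of $I_n$ and $I$ differ by $O(\varepsilon_n)$. Parametrize both intervals affinely by $[0,1]$. Corresponding maps then differ by $O(\varepsilon_n)$ and have rotation number $p/q$. Proposition 9 proves **Theorem A(a)**. ∎

## 7. Necessity: proof of Theorem A(b)

Let $G_*=K+s_*$ be balanced, and put $H_*=G_*^q-p$. Let $Z^+,Z^-\subset\mathbb R/\mathbb Z$ be the unions of its positive and of its negative cycles. We construct a family that opens the positive gates before it closes the negative ones.

The charts $\Psi_j^+\bmod1$ define a map $\pi$ from the complement of the cycle of $F_0$ to $\mathbb R/\mathbb Z$. Its fibres are the full orbits of $F_0$ on the circle. Choose a finite set $Y$ with $\pi(Y)=Z^+$. Choose a compact neighbourhood $\Omega$ of $Y$, disjoint from the cycle, with $\pi(\Omega)\cap Z^-=\emptyset$.

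Given $\Lambda$, take a positive trigonometric polynomial $e_1$ with $e_1\le1$ off $\Omega$ and $e_1>\Lambda$ on $Y$. With $h_0=F_0^l-k-\mathrm{id}$, put
$$e=h_0^2e_1,\qquad F_{\varepsilon,\xi}=F_0+\varepsilon+\xi\varepsilon e,\qquad 0\le\xi\le1.$$
We show that the family $F_{\varepsilon,1}$ works when $\Lambda$ is large.

*The phase does not depend on $\xi$ in the limit.* For each of these maps, $h\circ F\asymp h$, because $F$ and $H$ commute. Also $h_0\le h_{\varepsilon,0}$. Telescoping over $l$ iterates gives
$$0\le h_{\varepsilon,\xi}-h_{\varepsilon,0}\le C_e\,\varepsilon\,h_{\varepsilon,0}^2.$$
Hence $t(H_{\varepsilon,\xi})-t(H_{\varepsilon,0})\to0$, uniformly in $\xi$.

*The choice of parameter.* Apply §4 to the family $F_{\varepsilon,0}$. Take $\varepsilon=\varepsilon_n(s_*-C_0\varepsilon_n)$, with $C_0$ to be chosen. Put
$$W_\xi=S_{\varepsilon,\xi}^{-q}H_{\varepsilon,\xi}^{nq-p}=F_{\varepsilon,\xi}^Q-P,$$
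where $P$ and $Q>0$ are integers. By Proposition 6,
$$H_*-C_2\varepsilon\le\Phi_\varepsilon W_0\Phi_\varepsilon^{-1}\le H_*-C_1\varepsilon.\tag{9}$$
The constants $C_1,C_2$ do not depend on $e_1$, and $C_1$ can be made arbitrarily large by increasing $C_0$.

*The effect of $e$.* Let $x\in(\Psi_0^+)^{-1}[-1,2]$ and $y_i=F_{\varepsilon,\xi}^i(x)$. By Lemma 4, $W_\xi\to(\Psi_0^+)^{-1}H_*\Psi_0^+$, uniformly in $\xi$. In particular $h_{\varepsilon,\xi}(y_Q)\asymp1$. The chain rule and Lemma 3(a) give
$$\partial_\xi W_\xi(x)\asymp\varepsilon\sum_{i<Q}\frac{e(y_i)}{h_{\varepsilon,\xi}(y_i)},\qquad \sum_{i<Q}h_{\varepsilon,\xi}(y_i)=O(1).\tag{10}$$
The second sum telescopes in each residue class modulo $l$. Once $n$ is large, the constants in (10) are independent of $e_1$ and $C_0$.

Lemma 4 also describes the orbit $y_i$ away from the cycle. It follows the forward $F_0$-orbit of $x$, then the fibres of $\pi$ over $G_*\pi(x),\dots,G_*^{q-1}\pi(x)$, and finally the backward $F_0$-orbit of its limiting endpoint. If $\pi(x)$ is periodic, these pieces make up all fibres over its cycle. So for large $n$ we have two estimates.

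- If $\pi(x)$ lies in a small fixed neighbourhood of $Z^-$, the orbit avoids $\Omega$. Along it $e/h\le h$, so $W_1(x)-W_0(x)\le C\varepsilon$.
- If $\pi(x)$ lies in a small fixed neighbourhood of $Z^+$, the orbit visits $\Omega\cap\{e_1>\Lambda\}$. So $W_1(x)-W_0(x)\ge c\Lambda\varepsilon$.

Here $C$ and $c$ do not depend on $e_1$ or $C_0$. Choose first $C_0$ large, and then $\Lambda$ large. By (9), $W_1-\mathrm{id}$ is negative on the first neighbourhood and positive on the second.

*Conclusion.* For the family $F_{\varepsilon,1}$, the map $W_1$ is conjugate to $G_{n,s}^q-p$ by a chart tending to $\Psi_0^+$. Here $s\to s_*$, since the phases agree in the limit. So all gates are open, and $A_n\neq\emptyset$ for all large $n$.

By §5, every subsequence of $B_n$ has a further subsequence converging to $B$ with at least one ghost loop inserted. Such a limit makes more excursions from $p/q$ than $B$ does, and $B$ makes finitely many. Curves at Fréchet distance zero make equally many excursions, since they pass through the same finite ordered lists of points. Therefore $\liminf d(B_n,B)>0$. ∎

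## 8. Examples and the proof of Theorem C

Any $K_1,\dots,K_m\in\mathcal D$ are the transition maps of some $F_0$ with $m$ positive fixed points of multiplicity $2$. The construction is the gluing used in [G′] for hyperbolic maps.

Take $m$ copies of $\mathbb R$, each carrying the time-one map of $\frac{x^2}{1+x^2}\partial_x$. The Fatou coordinate $x-1/x$ maps each half-line onto $\mathbb R$. In these coordinates, glue the positive half-line of copy $j-1$ to the negative half-line of copy $j$ by $K_j$, cyclically. The result is an analytic circle with the required diffeomorphism.

In particular, both alternatives of Theorem A occur beyond the scope of assumption 4. Take $p/q=0$ and $c>0$ small.

- For $K=x+c\sin4\pi x$, assumption 4 fails, but Theorem A(a) applies.
- The map $K=x+c\sin2\pi x\cos^22\pi x$, modelled on Ilyashenko's example, is balanced. So Theorem A(b) applies.

**Proof of Theorem C.** Let $M\in\mathcal D$ be a lift of a Möbius automorphism of the unit disc that is not a rotation. Realize $K_1=M$ and $K_2=M^{-1}$ by a map $F_0$. Put $F_\varepsilon=F_0+\varepsilon e$, where $e$ is a positive trigonometric polynomial. By the formula for $w$, we can choose $e(a_1)/e(a_2)$ so that $w_1$ is irrational. Then $\theta_n\to0$ along a subsequence.

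The maps
$$\mathbf K_{sw}=T_{sw_2}M^{-1}T_{sw_1}M$$
are Möbius, so none is balanced. By Theorem B, along this subsequence $B_n(0)$ converges to the $0$-bubble of this family. Likewise $B_{n+1}(0)-1=B_n(-1)$ converges to its $(-1)$-bubble.

The $0$-bubble is a point, because $\mathbf K_0=\mathrm{id}$. If the $(-1)$-bubble were a point, then $\mathbf K_{sw}=T_{-1}$ for some $s$. The map $M^{-1}T_{sw_1}M$ would then be a rotation, which forces $sw_1\in\mathbb Z$. This gives $\mathbf K_{sw}=T_s$, so $s=-1$ and $w_1\in\mathbb Z$, a contradiction.

So along the subsequence, the diameter of $B_n(0)$ tends to zero and that of $B_{n+1}(0)$ has a positive limit. ∎
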